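\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,natbib,enumerate,epigraph}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calx}{\mathcal{X}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Rounding Distributional Objectives in Market Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which distributional objectives a large institution can pursue with a choice rule that is path independent and satisfies the law of aggregate demand. Every admissions policy that is substitutable and satisfies the law of aggregate demand when students are divisible can be rounded to such a rule. With $n$ seats and a fixed number of types, rounding loses $O(\sqrt{n\log n})$ seats, and a loss of order $\sqrt n$ can be unavoidable. Consequently, a Lipschitz objective is attainable in the limit if, and only if, it has a divisible maximizer with these two properties. For smooth objectives under which types are strict substitutes, the error is a bounded number of students, and the whole Pareto frontier of the objective and merit can be approximated. This class contains objectives with overlapping traits that no path-independent rule maximizes exactly.
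\end{abstract}

\maketitle

\section{Introduction}
\epigraph{\textit{That which cannot be done perfectly must be done in a manner as near perfection as can be.}}{\textsc{Daniel Webster}}

Goals of representation are usually stated in shares, but they must be met with whole persons. The history of apportionment shows that this step can destroy the properties that made a goal attractive. After the 1880 census, it was found that Alabama would receive eight seats in a House of 299 members and seven in a House of 300 \citep{BY}. In centralized admissions, such paradoxes affect the working of the market. Deferred acceptance is stable and strategy-proof when schools' choice rules are path independent and satisfy the law of aggregate demand \citep{HM}. Both guarantees can fail when a rule violates these conditions by a single student.

\citet{HKYY} show that an institution can maximize a distributional objective with a path-independent rule when the objective is \emph{ordinally concave}. Under further conditions, they obtain the law of aggregate demand and trace the Pareto frontier of the objective and merit. Their conditions concern exchanges of individual students, and they point out that some objectives with overlapping types or fixed proportions are excluded. An objective may be excluded for two different reasons. It may make groups of students complements on a large scale, or it may merely fit badly with the integers. We ask which objectives remain out of reach once the second difficulty is removed, and what it costs to remove it.

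Our main result is a rounding theorem. A \emph{fractional policy} prescribes, for every applicant pool, a real number of seats for each type. Suppose that it is substitutable and satisfies the law of aggregate demand. We construct, in polynomial time, a deterministic choice rule that has both properties exactly. The rule never admits more students of any type than the policy does. With $m$ types and $n$ seats, it falls short by $O(m^2\sqrt{n\log n})$ students in total, whatever the pool (Theorem \ref{thm:round}). No concavity, smoothness, or matroid structure is assumed.

The rounding theorem leads to a characterization (Theorem \ref{thm:char}). If a Lipschitz objective has a maximizer with the two properties in the continuum economy, then finite rules with those properties attain it up to a loss of $O(\sqrt{\log n/n})$. Otherwise, the loss stays bounded away from zero as $n$ grows. The square root is not an artifact of the construction. For one fixed objective with eleven types, every such rule misplaces on the order of $\sqrt n$ students in some pool. This cost comes from the law of aggregate demand, because path independence alone can be had at a cost of fewer than $m$ seats.

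Next, we consider an institution that adds merit scores to a smooth concave objective. Here the signs in one matrix, the inverse of the Hessian, decide the matter. If all pairs of types are strict substitutes, then a path-independent rule that fills the capacity comes within a bounded number of students of the optimum. If some pair is complementary, then the loss is linear in $n$ (Theorem \ref{thm:score}). In the first case, varying the scale of the scores approximates the entire Pareto frontier (Theorem \ref{thm:frontier}). As an application, take a school with chi-square penalties for missing its targets by gender, by income, and by their intersections. The first case holds exactly when the weight on intersections exceeds the geometric mean of the other two weights (Proposition \ref{prop:inter}).

Our paper belongs to the literature that derives well-behaved choice rules from discrete concavity. Besides \citet{HKYY}, it includes \citet{KTY}, \citet{YHKY}, and \citet{BIK}. Recently, \citet{EMY} have given exchange conditions that, under an upper-bound property, are necessary and sufficient for a greedy rule to be path independent for every priority ranking. These papers require exact optimization. \citet{SY} treat overlapping reserves by counting each applicant toward one trait, and \citet{Cel} shows that valuing diversity only through the marginal distributions of traits leads to violations of substitutability. Proposition \ref{prop:inter} quantifies, for chi-square objectives, how much weight on intersections removes the violation in a large school.

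Substitutable choice over divisible quantities is studied by \citet{AG} and \citet{CKK}. The latter paper returns to finite markets through approximately stable matchings. We round the choice rule itself, so that strategy-proofness holds exactly in a market of any size. The gap between divisible and discrete substitutes is discussed by \citet{MS}. In particular, quadratic M-concave functions are described by the signs of an inverse matrix when variables are continuous \citep{MuSh}, but by tree metrics when they are integers \citep{HiMu}. \citet{CL} give further characterizations of divisible substitutes. To our knowledge, rounding results like ours were available only for special policies, such as fixed proportions in apportionment and the linear flows simulated by rotor-routers \citep{HP}.

Section \ref{sec:model} presents the model. Section \ref{sec:round} contains the rounding theorem and the characterization, and Section \ref{sec:merit} studies the trade-off with merit. Section \ref{sec:math} states two approximation theorems on which the results rest, and Section \ref{sec:conclusion} concludes. Appendix \ref{app:dca} lists the facts that we use from discrete convex analysis, and Appendix \ref{app:proofs} contains the proofs.

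\section{Model}\label{sec:model}

\subsection{Contracts, Types, and Distributions}
A school faces a finite set $\calx$ of \df{contracts}, one for each potential applicant. Each contract has a \df{type} in $\{1,\dots,m\}$. A type lists all the relevant traits of a student, so traits may overlap freely. The school has a \df{merit ranking} $\succ$, a linear order on $\calx$. For two sets of the same size, $Y$ \df{merit dominates} $Z$ if, for each $i$, the $i$th best contract of $Y$ is ranked weakly above the $i$th best contract of $Z$.

The \df{distribution} $\xi(X)\in\Z^m_+$ of a set $X\subseteq\calx$ counts its contracts by type. We write $\chi_t$ for the $t$th unit vector, $\one$ for the vector of ones, and $\norm{\cdot}$ for the $\ell_1$ norm. Inequalities, the minimum $\wedge$, the maximum $\vee$, the positive part, and the floor are taken coordinatewise.

\subsection{Choice Rules and Fractional Policies}
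A \df{choice rule} selects a subset $C(X)$ of each $X\subseteq\calx$. It is \df{path independent} if $C(X\cup X')=C(C(X)\cup X')$ for all $X$ and $X'$.

\begin{definition}
A choice rule $C$ is \textbf{regular} if, whenever $X\subseteq X'$, it satisfies
\begin{enumerate}[(i)]
\item the \textbf{substitutes condition}, $C(X)\supseteq X\cap C(X')$, and
\item the \textbf{law of aggregate demand}, $|C(X)|\le |C(X')|$.
\end{enumerate}
\end{definition}

A rule is regular if, and only if, it is path independent and satisfies the law of aggregate demand \citep{AM,AS}. The next definition, which follows \citet{AG}, imposes the same conditions when seats are divisible.

\begin{definition}
A \textbf{fractional policy} is a function $c:\Z^m_+\to\R^m_+$ with $c(\xi)\le\xi$. It has \textbf{scale} $n$ if $c(\xi)\le n\one$ for each $\xi$. It is \textbf{regular} if
\begin{equation}\label{eq:regular}
\xi\le\xi'\quad\Longrightarrow\quad c(\xi)\ge\xi\wedge c(\xi')\ \text{ and }\ \norm{c(\xi)}\le\norm{c(\xi')}.
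\end{equation}
\end{definition}

Every policy of a school with $n$ seats has scale $n$. The first example shows that the obvious way to round does not preserve regularity.

\begin{example}
A school has two seats. It admits up to two applicants of type 1 and divides the remaining seats equally between types 2 and 3. That is, $c_1(\xi)=\min\{\xi_1,2\}$ and $c_t(\xi)=\min\{\xi_t,1-c_1(\xi)/2\}$ for $t=2,3$. This policy is regular. It gives $c(0,1,1)=(0,1,1)$ and $c(1,1,1)=(1,\frac12,\frac12)$. After rounding down, an additional application reduces enrollment from two to one.
\end{example}

\begin{example}[\emph{Transfers of Reserved Seats}]\label{ex:transfer}
Let $r\in\R^m_+$ be a vector of reserves. When the types leave $u\in\R^m_+$ of their offers unused, they are offered $T(u)$ further seats. Suppose that $T$ is a nondecreasing $\ell_1$ contraction with $T(0)=0$. Then $u=(r+T(u)-\xi)^+$ has a unique solution, and $c(\xi)=\xi\wedge(r+T(u))$ is regular by the argument for Lemma \ref{lem:fixed} below. Unlike the sequential transfers of \citet{Wes}, these transfers may be fractional and may run in cycles.
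\end{example}

\section{From Divisible to Indivisible Students}\label{sec:round}

\subsection{Rounded Choice Rule}
We begin by writing an arbitrary regular policy as a scheme like the one in Example \ref{ex:transfer}.

\begin{definition}
A \textbf{transfer map} is a function $\Phi:\{0,\dots,n\}^m\to[0,n]^m$ such that
\[u\le u'\quad\Longrightarrow\quad \Phi(u)\le\Phi(u')\ \text{ and }\ \norm{\Phi(u')-\Phi(u)}\le\norm{u'-u}.\]
It is \textbf{integral} if its values are integer vectors.
\end{definition}

We read $\Phi_t(u)$ as the cumulative number of offers made to type $t$ once $u$ offers have gone unused. Offers are never withdrawn, and an unused offer generates at most one new offer. If $c$ is a regular policy of scale $n$, then
\begin{equation}\label{eq:phi}
\Phi(u)=u+c(n\one-u)
\end{equation}
is a transfer map. Theorem \ref{thm:map} in Section \ref{sec:math} constructs an integral transfer map $\Psi$ slightly below $\Phi$. The school uses $\Psi$ as follows.

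\medskip
\noindent\textbf{Rounded Choice Rule} $\mathbf{C^r}$
\begin{description}
\item[Input] A set $X$ of contracts.
\item[Step 1] Start with $u=0$.
\item[Step 2] Compute the unused offers $u'=(\Psi(u)-\xi(X))^+$.
\item[Step 3] If $u'\neq u$, replace $u$ by $u'$ and repeat Step 2.
\item[Step 4] For each type $t$, choose the $\min\{\xi_t(X),\Psi_t(u)\}$ contracts of that type in $X$ with the highest merit.
\end{description}

\begin{theorem}\label{thm:round}
Suppose that $c$ is a regular fractional policy of scale $n\ge2$. Then
\begin{enumerate}[(i)]
\item $C^r$ is path independent and satisfies the law of aggregate demand,
\item for each $X\subseteq\calx$,
\[\xi(C^r(X))\le c(\xi(X))\quad\text{and}\quad\norm{c(\xi(X))-\xi(C^r(X))}\le 40m^2\sqrt{n\log_2 n},\]
\item $C^r(X)$ can be computed in time polynomial in $m$, $n$, and $|X|$, given an oracle for $\lfloor c\rfloor$.
\end{enumerate}
\end{theorem}

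The error in (ii) is one-sided. Hence $C^r$ obeys every downward-closed constraint that $c$ obeys, such as a capacity, a budget, or overlapping ceilings. Merit enters within types, and a policy that compares merit across types can be accommodated by including a score band in the type.

Now consider a market with several schools, in which each student has strict preferences over schools and an outside option. By path independence, the class that a school holds at the end of deferred acceptance is its choice from everyone who has applied to it. Together with \citet{HM}, this gives the following.

\begin{corollary}
Suppose that each school rounds a regular fractional policy. Then student-proposing deferred acceptance is strategy-proof and is stable with respect to the rounded rules. At every preference profile, each school's class satisfies Theorem \ref{thm:round}(ii), where $X$ consists of the students who weakly prefer that school to their assignment.
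\end{corollary}

The bound does not depend on the number of schools or students.

\begin{remark}
If $c$ respects an integer capacity, the seats that $C^r$ leaves empty can be filled by merit without losing regularity. As the pool grows, fewer seats remain and more rejected students compete for them. See \citet{CY} for expansions of this kind.
\end{remark}

\begin{remark}
The same algorithm with $\Psi=\lfloor\Phi\rfloor$ loses fewer than $m$ seats. It is path independent, because the substitutes condition uses only the monotonicity of $\Psi$, and removing rejected contracts does not change the final $u$. It can violate the law of aggregate demand.
\end{remark}

\subsection{Attainable Distributional Objectives}
We now hold an objective fixed and let the school grow. Let $D\subseteq[0,1]^m$ be a nonempty, compact, downward-closed set of feasible shares. A \df{distributional objective} is a Lipschitz function $f:D\to\R$. For $z\in\R^m_+$, let
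\[f^*(z)=\max\{f(p):p\in D,\ p\le z\}.\]
A \df{regular maximizer} of $f$ is a function $\gamma:\R^m_+\to D$ that satisfies \eqref{eq:regular} on $\R^m_+$ and has $\gamma(z)\le z$ and $f(\gamma(z))=f^*(z)$ for each $z$.

For each $n$, fix a set $\calx$ with at least $n$ contracts of every type. The \df{unavoidable loss} is
\[e_n(f)=\min_C\ \max_{X\subseteq\calx}\ \bigl[f^*(\xi(X)/n)-f(\xi(C(X))/n)\bigr],\]
where $C$ ranges over the regular rules with $\xi(C(X))/n\in D$ for each $X$. These rules may treat students of the same type differently, and they need not respect merit.

\begin{theorem}\label{thm:char}
Let $f$ be a distributional objective.
\begin{enumerate}[(i)]
\item If $f$ has a regular maximizer, then $e_n(f)=O(\sqrt{\log n/n})$.
\item If $f$ has no regular maximizer, then $\liminf_n e_n(f)>0$.
\item For $m=11$, there is an objective with a regular maximizer $\gamma$ such that $e_n(f)\ge 1/(1000\sqrt n)$ for each $n=4^k$ with $k\ge3$. For these $n$, every regular rule $C$ has a pool $X$ with
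\[\norm{n\gamma(\xi(X)/n)-\xi(C(X))}\ge\sqrt n/1000.\]
\end{enumerate}
\end{theorem}

By (iii), the dependence on $n$ in Theorem \ref{thm:round} is optimal up to the factor $\sqrt{\log n}$. For an instance of (ii), consider the strong preference for equal numbers given by $f(p)=p_1+p_2-2|p_1-p_2|$ on $[0,1]^2$. Every maximizer has $\gamma(1,1)=(1,1)$ and $\gamma(0,1)=(0,0)$, which violates \eqref{eq:regular}.

Every path-independent rule maximizes some ordinally concave utility function on sets of contracts \citep{YHKY}. Part (i) therefore shows that an objective with a regular maximizer always has an ordinally concave surrogate, even when it is not ordinally concave itself.

\section{Trading Off Merit and a Smooth Objective}\label{sec:merit}

\subsection{Score Rules}
In this section, $m\ge2$ and the school fills all of its $n$ seats whenever it can. Let $\Delta=\{p\in\R^m_+:\norm p=1\}$ and $\Xi_n=\{\xi\in\Z^m_+:\norm\xi=n\}$. A \df{smooth objective} is a $C^2$ function $F$, defined near $\Delta$ in the hyperplane $\one\cdot p=1$, whose Hessian is negative definite. Given \df{scores} $\sigma:\calx\to\R$, the school values a class $Y$ of $n$ contracts at
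\[U(Y)=nF(\xi(Y)/n)+\sum_{x\in Y}\sigma(x).\]

Let $L(p)$ be the inverse of the negative of the Hessian on $\{z:\one\cdot z=0\}$, extended to $\R^m$ by $L(p)\one=0$. At an interior optimum, $L_{st}(p)$ is the response of the share of type $s$ to a bonus for type $t$.

\begin{definition}
A smooth objective $F$ satisfies \textbf{strict substitutes} if $L_{st}(p)<0$ for each $p\in\Delta$ and all $s\ne t$.
\end{definition}

This condition survives every sufficiently small $C^2$ perturbation of $F$. Under it, Theorem \ref{thm:surrogate} in Section \ref{sec:math} provides an M-concave function $f_n$ on $\Xi_n$ that is close to $nF(\cdot/n)$.

\medskip
\noindent\textbf{Score Rule} $\mathbf{C^\sigma}$
\begin{description}
\item[Input] A set $X$ of contracts.
\item[Step 1] If $|X|\le n$, choose $X$.
\item[Step 2] Otherwise, choose the set $Y\subseteq X$ of size $n$ that maximizes $f_n(\xi(Y))+\sum_{x\in Y}\sigma(x)$. Break ties by a fixed, sufficiently small, generic perturbation of $\sigma$.
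\end{description}

\begin{theorem}\label{thm:score}
Let $F$ be a smooth objective.
\begin{enumerate}[(i)]
\item Suppose that $F$ satisfies strict substitutes. Then $C^\sigma$ is regular. Moreover, there is a constant $K$, depending only on $F$, such that for all $n$, $\sigma$, and $X$ with $|X|\ge n$, and each class $Y\subseteq X$ that maximizes $U$,
\[U(C^\sigma(X))\ge U(Y)-K/n\quad\text{and}\quad\norm{\xi(C^\sigma(X))-\xi(Y)}\le K.\]
\item Suppose that $L_{st}(p)>0$ for some $p\in\Delta$ and $s\ne t$. Then there are $\kappa>0$ and scores depending only on type with the following property. For all large $n$, if $\calx$ has $n$ contracts of each type, then every path-independent rule that fills the capacity falls short of the maximum of $U$ by at least $\kappa n$ in some pool.
\end{enumerate}
\end{theorem}

\begin{example}[\emph{Intersectional Targets}]\label{ex:inter}
A type is a list $t=(t_1,\dots,t_d)$ of traits, each with at least two possible values. Trait $k$ has a target distribution $\pi^k$ with full support, and $\pi$ is the product of these targets. Let $p^k$ be the marginal distribution of trait $k$ under $p$, and write $J(p,\pi)=\sum_t(p_t-\pi_t)^2/\pi_t$. For positive weights $\alpha_1,\dots,\alpha_d$ and $\beta$, let
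\[F(p)=-\frac12\Bigl(\beta J(p,\pi)+\sum_{k=1}^d\alpha_kJ(p^k,\pi^k)\Bigr).\]
Each student counts toward all of her traits.

Exact maximization is incompatible with path independence for any such weights. Take two binary traits with uniform targets, and let $n=4q+2$. List the types as $00,01,10,11$. The only maximizers on $\Xi_n$ are $(q+1,q,q,q+1)$ and $(q,q+1,q+1,q)$. Suppose that the first is chosen from a pool with $q+1$ students of each type. If one student of type $00$ withdraws, then the second must be chosen, so a previously chosen student of type $11$ is rejected. The other case is symmetric. This is the complementarity identified by \citet{Cel}, but here it involves only one student.
\end{example}

\begin{proposition}\label{prop:inter}
The objective in Example \ref{ex:inter} satisfies strict substitutes if, and only if,
\[\sum_{k=1}^d\frac{\alpha_k}{\alpha_k+\beta}<1.\]
If the sum exceeds one, then Theorem \ref{thm:score}(ii) applies.
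\end{proposition}

The threshold depends neither on the targets nor on the number of values of each trait. With two traits, the condition is $\beta>\sqrt{\alpha_1\alpha_2}$.

\subsection{Pareto Frontier}
A school that has only a merit ranking can use any \df{merit score}, that is, any $\sigma$ with $\sigma(x)>\sigma(y)$ whenever $x\succ y$. The next result shows that this freedom is enough to approximate the Pareto frontier of \citet{HKYY} among classes of size $n$. We abbreviate $F(\xi(Y)/n)$ to $F(Y)$.

\begin{theorem}\label{thm:frontier}
Suppose that $F$ satisfies strict substitutes. There is a constant $K$, depending only on $F$, such that the following hold whenever $Y\subseteq X$ and $|Y|=n$.
\begin{enumerate}[(i)]
\item If $\sigma$ is a merit score and $Y$ merit dominates $C^\sigma(X)$, then $F(Y)\le F(C^\sigma(X))+K/n^2$.
\item For some merit score $\sigma$, the class $C^\sigma(X)$ merit dominates $Y$ and $F(C^\sigma(X))\ge F(Y)-K/n^2$.
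\end{enumerate}
\end{theorem}

For comparison, replacing a single student typically changes $F$ by an amount of order $1/n$.

\section{Two Approximation Theorems and Proof Sketches}\label{sec:math}

\subsection{Rounding Monotone Nonexpansive Maps}
The following result is the main step toward Theorem \ref{thm:round}.

\begin{theorem}\label{thm:map}
For each transfer map $\Phi$ with $n\ge2$, there is an integral transfer map $\Psi$ such that, for each $u$,
\[\Psi(u)\le\Phi(u)\quad\text{and}\quad\norm{\Phi(u)-\Psi(u)}\le40m^2\sqrt{n\log_2n}.\]
Given an oracle for $\lfloor\Phi\rfloor$, it can be evaluated in time polynomial in $m$ and $n$.
\end{theorem}

Each coordinate of $\Psi$ must be nondecreasing, and no two coordinates may increase along the same edge of the grid. We meet both requirements by writing the coordinates as differences of value functions.

\noindent\emph{Step 1:} We pass to a coarse grid whose mesh $w$ is about $m\sqrt{n\log n}$. There we can round down, at a cost of $m$ offers per step. An extra coordinate collects the offers that are lost.

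\noindent\emph{Step 2:} We cut each coordinate into $w$ nondecreasing integer pieces and interleave the pieces, using the low-discrepancy sequence of \citet{vdC}. Every partial sum then has mixed differences of order $m\log n$. Adding one quadratic function makes all the partial sums submodular.

\noindent\emph{Step 3:} We take the conjugate of each partial sum. The difference between consecutive conjugates is nondecreasing, by the lattice argument of \citet{Top}. We credit it to the coordinate whose piece was just added. These differences telescope to $\one\cdot u$, so exactly one of them increases along each edge.

The lower bound in Theorem \ref{thm:char}(iii) comes from a pentagon. We arrange five groups in a cycle so that a marginal applicant displaces half a student from each of two adjacent groups. The rest of the pool determines which two. An accurate regular rule must almost always decide whom to displace from a group without regard to the types that do not affect that group. It can then displace students from at most two of the five groups, whereas accuracy requires $5/2$ on average. This is the odd-cycle inequality, which \citet{KCBS} use in a similar way to exclude hidden variables.

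\subsection{M-Concave Surrogates}
Example \ref{ex:inter} shows that restricting a smooth objective to integer quantities can destroy substitutability. Restricting its conjugate to a grid of prices does not, because submodularity passes to sublattices. We round the conjugate on such a grid and then conjugate back.

\begin{theorem}\label{thm:surrogate}
Suppose that $F$ satisfies strict substitutes. There is a constant $K_0$ such that, for each $n$, some M-concave function $f_n$ with domain $\Xi_n$ satisfies $|f_n(\xi)-nF(\xi/n)|\le K_0/n$ for each $\xi\in\Xi_n$.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}
Whether a large institution can pursue an objective with a regular choice rule is decided in the economy with divisible students. A designer can therefore choose a regular policy in that economy and round it afterward, keeping exact strategy-proofness. In the worst case, the cost is about the square root of the number of seats. For smooth objectives with strict substitutes, it is bounded.

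Several questions remain. Our bounds differ by a factor of $\sqrt{\log n}$. The constant in Theorem \ref{thm:round} is not optimized, and it makes the worst-case guarantee informative only for very large $n$. Theorem \ref{thm:score} does not cover the boundary case in which the largest off-diagonal entry of $L$ is zero. Finally, our impossibility results concern choice rules, and we make no claim about mechanisms that are not built from them.

\appendix

\section{Facts from Discrete Convex Analysis}\label{app:dca}
A function $g$ is \df{submodular} if $g(v\vee v')+g(v\wedge v')\le g(v)+g(v')$. For a finite function on $\Z^m$, or on a box in $\Z^m$, it is enough that the \df{mixed differences}
\[g(v+\chi_s+\chi_t)-g(v+\chi_s)-g(v+\chi_t)+g(v),\qquad s\ne t,\]
are nonpositive.

The domain of $\varphi:\Z^m\to\R\cup\{-\infty\}$ is the set on which it is finite, which we assume to be nonempty. The function is \df{M-concave} if, for all $\xi,\xi'$ in its domain and each $s$ with $\xi_s>\xi'_s$, there is $t$ with $\xi_t<\xi'_t$ such that
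\begin{equation}\label{eq:exchange}
\varphi(\xi-\chi_s+\chi_t)+\varphi(\xi'+\chi_s-\chi_t)\ge\varphi(\xi)+\varphi(\xi').
\end{equation}
A constant function whose domain is $\Xi_n$, or the set of bases of a matroid, is M-concave. The following facts are contained in Theorems 6.4, 8.12, and 8.17 of \citet{Mur}.

\begin{fact}\label{fact:local}
A function with domain $\Xi_n$ is M-concave if the exchange property \eqref{eq:exchange} holds for all $\xi,\xi'\in\Xi_n$ with $\norm{\xi-\xi'}=4$.
\end{fact}

\begin{fact}\label{fact:conj}
Suppose that $g:\Z^m\to\Z\cup\{+\infty\}$ is finite somewhere, is submodular, and satisfies $g(v+\one)=g(v)+n$. Then $\xi\mapsto\inf_v\,(g(v)-v\cdot\xi)$ is M-concave on $\Z^m$.
\end{fact}

\begin{fact}\label{fact:inter}
Suppose that $\varphi_1$ and $\varphi_2$ are M-concave and that a point $\xi$ in both domains maximizes $\varphi_1+\varphi_2$. Then there is a linear function $\omega$ such that $\xi$ maximizes both $\varphi_1+\omega$ and $\varphi_2-\omega$.
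\end{fact}

\section{Proofs}\label{app:proofs}

\subsection*{Proof of Theorem \ref{thm:map}}
Let $S=\sqrt{n\log_2n}$, and let $w=2^b$ be the power of two with $2mS\le w<4mS$. If $w>n$, then $\Psi=0$ works, because $\norm{\Phi(u)}\le mn<4m^2S$. So assume that $w\le n$, which gives $1\le b\le\log_2n$. Set
\[B=2(m+1)b+1,\qquad H=3Bmn/w,\qquad E=\lceil w+H\rceil.\]
Then $B\le5m\log_2n$, $H\le7.5mS$, and $E\le12.5mS$.

\medskip\noindent\emph{Step 1: Rounding on a coarse grid.}
Extend $\Phi$ to $\Z^m$ by first truncating each coordinate of the argument to $[0,n]$. The two defining inequalities of a transfer map still hold. For $v\in\Z^m$, define
\[P_j(v)=\bigl\lfloor\Phi_j((w-m)v-E\one)\bigr\rfloor\quad(1\le j\le m),\qquad P_0(v)=w\,\one\cdot v-\sum_{j=1}^mP_j(v).\]
Raising one coordinate of $v$ by one raises $P_1+\dots+P_m$ by at most $(w-m)+m=w$. Hence $P_0,\dots,P_m$ are nondecreasing integer functions whose sum is $w\,\one\cdot v$.

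\medskip\noindent\emph{Step 2: A chain of submodular functions.}
For $a\in\Z$, let $r(a)\in\{0,\dots,w-1\}$ be obtained by reversing the $b$ binary digits of $a\bmod w$. For $k\in\{0,\dots,w\}$, define $\mu(k,\cdot):\Z\to\Z$ by $\mu(k,0)=0$ and
\[\mu(k,a+1)-\mu(k,a)=\begin{cases}1&\text{if }r(a)<k,\\0&\text{otherwise.}\end{cases}\]
Then $\mu(0,a)=0$, $\mu(w,a)=a$, and $\mu(k,a)-\mu(k-1,a)$ is nondecreasing in $a$. Moreover,
\begin{equation}\label{eq:disc}
|\mu(k,a)-ka/w|\le b.
\end{equation}
To see this, note that the left side has period $w$ in $a$, so we may take $0\le a<w$. Then $\{0,\dots,a-1\}$ is a disjoint union of at most $b$ aligned dyadic blocks. On a block of length $2^i$, the function $r$ takes exactly one value in each of the $2^i$ consecutive intervals of length $w/2^i$. The number of its values below $k$ is therefore within one of $k2^i/w$, which proves \eqref{eq:disc}.

List the pairs $(k,j)$ with $1\le k\le w$ and $0\le j\le m$ in lexicographic order, and number them $1,\dots,M$. If the $i$th pair is $(k,j)$, let
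\[h_i(v)=\mu(k,P_j(v))-\mu(k-1,P_j(v)).\]
Each $h_i$ is a nondecreasing integer function. If $I_j$ is the set of indices whose pair has second entry $j$, then $\sum_{i\in I_j}h_i=P_j$. Define
\[\rho_0(v)=w\sum_t\frac{v_t(v_t-1)}2+B\sum_{s<t}(v_s-v_t)^2,\qquad\rho_i=\rho_{i-1}+h_i.\]

We claim that every $\rho_i$ is submodular. The mixed differences of $\rho_0$ equal $-2B$. If the $i$th pair is $(k,j)$, then
\begin{align*}
\rho_i(v)-\rho_0(v)&=\sum_{j'\le j}\mu(k,P_{j'}(v))+\sum_{j'>j}\mu(k-1,P_{j'}(v))\\
&=(k-1)\,\one\cdot v+\frac1w\sum_{j'\le j}P_{j'}(v)+\eta(v),
\end{align*}
where $|\eta(v)|\le(m+1)b$ by \eqref{eq:disc}. The first term is linear. The second has unit increments in $[0,1]$, so its mixed differences are at most one. Those of $\eta$ are at most $4(m+1)b$. Since $1+4(m+1)b\le2B$, the claim follows. We also have
\begin{equation}\label{eq:shift}
\rho_M(v)=\rho_0(v)+w\,\one\cdot v=\rho_0(v+\one).
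\end{equation}

\medskip\noindent\emph{Step 3: Differences of conjugates.}
For $u\in\{0,\dots,n\}^m$, let
\[V_i(u)=\max_{v\in\Z^m}\bigl(u\cdot v-\rho_i(v)\bigr),\qquad\Psi_j(u)=\sum_{i\in I_j}\bigl(V_{i-1}(u)-V_i(u)\bigr)\quad(0\le j\le m).\]
The quadratic part of $\rho_0$ is positive definite, and each $h_i$ grows at most linearly. Hence the maximizers form a nonempty finite set. By submodularity, this set has a greatest element $v^i(u)$. All the values $V_i(u)$ are integers.

Let $u\le u'$. Take a maximizer $y$ for $V_{i-1}(u)$ and a maximizer $z$ for $V_i(u')$. Since $(u'-u)\cdot(y-z)^+\ge0$,
\[u'\cdot(y\vee z)+u\cdot(y\wedge z)\ge u\cdot y+u'\cdot z.\]
Since $\rho_{i-1}$ is submodular and $h_i$ is nondecreasing,
\[\rho_{i-1}(y\vee z)+\rho_i(y\wedge z)\le\rho_{i-1}(y)+\rho_i(z).\]
Using $y\vee z$ as a candidate for $V_{i-1}(u')$ and $y\wedge z$ as a candidate for $V_i(u)$, we get
\begin{equation}\label{eq:topkis}
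V_{i-1}(u')+V_i(u)\ge V_{i-1}(u)+V_i(u').
\end{equation}
Thus $V_{i-1}-V_i$ is nondecreasing, and so is each $\Psi_j$. By \eqref{eq:shift},
\[\sum_{j=0}^m\Psi_j(u)=V_0(u)-V_M(u)=\one\cdot u.\]
Because $\Psi_0$ is nondecreasing, $\Psi=(\Psi_1,\dots,\Psi_m)$ satisfies both inequalities in the definition of a transfer map.

\medskip\noindent\emph{Step 4: The error.}
When $u=u'$, \eqref{eq:topkis} is an equality, so $y\vee z$ is a maximizer for $V_{i-1}(u)$. Hence $v^i(u)\le v^{i-1}(u)$. Write $v=v^0(u)$. By \eqref{eq:shift}, $v^M(u)=v-\one$, so every $v^i(u)$ lies between $v-\one$ and $v$. Evaluating each of two consecutive problems at the other's maximizer gives
\[h_i(v-\one)\le h_i(v^i(u))\le V_{i-1}(u)-V_i(u)\le h_i(v^{i-1}(u))\le h_i(v).\]
Summing over $i\in I_j$, we obtain
\begin{equation}\label{eq:sandwich}
P_j(v-\one)\le\Psi_j(u)\le P_j(v).
\end{equation}

It remains to locate $v$. Lowering all the largest coordinates of $v$ by one does not increase $\sum_{s<t}(v_s-v_t)^2$. Optimality and $u\le n\one$ therefore give $w(\max_tv_t-1)\le n$. Raising all the smallest coordinates by one does not increase that sum either. Since $v$ is the greatest maximizer and $u\ge0$, we get $\min_tv_t\ge1$. Consequently, changing one coordinate of $v$ by one changes $B\sum_{s<t}(v_s-v_t)^2$ by at most $Bm(2n/w+1)\le H$. Comparing $v$ with $v\pm\chi_t$ yields
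\[w(v_t-1)-H\le u_t\le wv_t+H.\]
Since also $0\le m(v_t-1)\le mn/w\le E$, it follows that
\[(w-m)v-E\one\le u\quad\text{and}\quad(w-m)(v-\one)-E\one\ge u-3E\one.\]
By \eqref{eq:sandwich}, $\lfloor\Phi(u-3E\one)\rfloor\le\Psi(u)\le\Phi(u)$. So $\Psi$ takes values in $[0,n]^m$, and
\[\norm{\Phi(u)-\Psi(u)}\le3mE+m\le40m^2S.\]

Finally, every $v^i(u)$ lies in the box $\{0,\dots,\lfloor n/w\rfloor+1\}^m$. Each $V_i(u)$ is thus found by minimizing a submodular function on a product of chains, which is a ring family on $O(mn)$ elements. This takes polynomial time \citep{Sch}, and $M\le n(m+1)$. \qed

\subsection*{Proof of Theorem \ref{thm:round}}
We use the following lemma here and in the next proof.

\begin{lemma}\label{lem:fixed}
Let $\Psi$ be an integral transfer map. For $\xi\in\Z^m_+$, let $u(\xi)$ be the least fixed point of $u\mapsto(\Psi(u)-\xi)^+$, and let
\[d(\xi)=\xi\wedge\Psi(u(\xi))=\Psi(u(\xi))-u(\xi).\]
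Then $d$ is a regular policy with integer values, and $\xi\wedge n\one\le n\one-u(\xi)$.
\end{lemma}

\begin{proof}
The map is a nondecreasing self-map of $\{0,\dots,n\}^m$, so iterating it from zero reaches its least fixed point after at most $mn$ changes. The two expressions for $d$ agree by the fixed-point equation. Let $\xi\le\xi'$. Comparing the iterations gives $u(\xi')\le u(\xi)$. Therefore,
\[d(\xi)\ge\xi\wedge\Psi(u(\xi'))=\xi\wedge d(\xi').\]
Since $\norm{\Psi(u)}-\norm u$ is nonincreasing in $u$, we also have $\norm{d(\xi)}\le\norm{d(\xi')}$. The last assertion follows from $u(\xi)\le(n\one-\xi)^+$.
\end{proof}

We first check that \eqref{eq:phi} defines a transfer map. If $\xi\le\xi'$, then \eqref{eq:regular} gives
\[\xi-c(\xi)\le(\xi-c(\xi'))^+\le\xi'-c(\xi').\]
Writing $y=n\one-u$, we have $\Phi(u)=n\one-(y-c(y))$. Hence $\Phi$ is nondecreasing with values in $[0,n]^m$. The second inequality in the definition holds because $\norm{\Phi(u)}-\norm u=\norm{c(y)}$ is nonincreasing in $u$.

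Let $\Psi$ be given by Theorem \ref{thm:map}, and let $d$ be as in Lemma \ref{lem:fixed}. Then $C^r(X)$ consists of the best $d_t(\xi(X))$ contracts of each type $t$.

\medskip\noindent\emph{Proof of (i):} The law of aggregate demand follows from the lemma. Let $X\subseteq X'$, and let $x\in X\cap C^r(X')$ have type $t$. Its rank among the type-$t$ contracts of $X$ is at most $\min\{\xi_t(X),d_t(\xi(X'))\}\le d_t(\xi(X))$. Hence $x\in C^r(X)$, so $C^r$ is regular.

\medskip\noindent\emph{Proof of (ii):} Let $\xi=\xi(X)$, $\bar\xi=\xi\wedge n\one$, $u=u(\xi)$, and $y=n\one-u$. By \eqref{eq:regular}, $c(\bar\xi)\ge\bar\xi\wedge c(\xi)=c(\xi)$ and $\norm{c(\bar\xi)}\le\norm{c(\xi)}$. Thus $c(\bar\xi)=c(\xi)$. Next,
\[c(y)-d(\xi)=\Phi(u)-\Psi(u)\ge0.\]
Since $d(\xi)\le\bar\xi\le y$, another application of \eqref{eq:regular} gives
\[c(\xi)\ge\bar\xi\wedge c(y)\ge d(\xi)\quad\text{and}\quad\norm{c(\xi)}-\norm{d(\xi)}\le\norm{c(y)}-\norm{d(\xi)}=\norm{\Phi(u)-\Psi(u)}.\]
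The bound now follows from Theorem \ref{thm:map}.

\medskip\noindent\emph{Proof of (iii):} The algorithm evaluates $\Psi$ at most $mn+1$ times and sorts $X$ once. \qed

\subsection*{Proof of Theorem \ref{thm:char}}
For $y\in\{0,\dots,n\}^m$, let $X(y)$ consist of the best $y_t$ contracts of each type $t$ in $\calx$.

\medskip\noindent\emph{Proof of (i):} Apply Theorem \ref{thm:round} to $c(\xi)=n\gamma(\xi/n)$. The rounded rule is feasible because $D$ is downward closed, and the bound follows because $f$ is Lipschitz.

\medskip\noindent\emph{Proof of (ii):} Suppose that $e_n(f)\to0$ along a subsequence, and let $C_n$ attain $e_n(f)$. The map
\[\Psi(u)=u+\xi\bigl(C_n(X(n\one-u))\bigr)\]
equals $n\one$ minus the distribution of the rejected contracts. By regularity of $C_n$, it is an integral transfer map. Let $d_n$ be the policy from Lemma \ref{lem:fixed}. For each $\xi$, we have $d_n(\xi)=\xi(C_n(X(y)))$ for some $y\ge\xi\wedge n\one$. Hence $d_n(\xi)/n\in D$ and
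\[f(d_n(\xi)/n)\ge f^*(y/n)-e_n(f)\ge f^*(\xi/n)-e_n(f).\]
Define $\gamma_n:\R^m_+\to D$ by $\gamma_n(z)=d_n(\lfloor nz\rfloor)/n$. By Tychonoff's theorem, the subsequence has a cluster point $\gamma$ for pointwise convergence. We have $f^*(\lfloor nz\rfloor/n)\to f^*(z)$, because $D$ is downward closed and $f$ is Lipschitz. So $\gamma(z)\le z$ and $f(\gamma(z))=f^*(z)$. The inequalities \eqref{eq:regular} for $d_n$ also pass to the limit. Thus $\gamma$ is a regular maximizer.

\medskip\noindent\emph{Proof of (iii):} There are six \emph{input} types, with shares $(x,y_1,\dots,y_5)$, and five \emph{output} types, indexed by $j$. The indices $1,\dots,5$ are read modulo five.

\medskip\noindent\emph{Step 1: The policy.}
Let $\tau(r)$ be the distance from $r$ to the nearest even integer. For $s=2^{-k}$ with $k\ge3$, define
\[g_j^s(y)=\tau\Bigl(\frac{y_j}{2s}\Bigr)\Bigl(1-\tau\Bigl(\frac{y_{j+2}}{2s}\Bigr)\Bigr),\qquad
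\psi_j(r,y)=\begin{cases}g_j^s(y)/2&\text{if }4s\le r<5s,\\(1-g_j^s(y))/6&\text{if }5s\le r<8s.\end{cases}\]
The intervals $[4s,8s)$ partition $(0,1)$. For any five bits $b_1,\dots,b_5$, at most two indices $j$ have $b_j=1$ and $b_{j+2}=0$. Taking expectations over independent bits gives $\sum_jg_j^s\le2$. Hence $\sum_j\psi_j\le1$. For $(x,y)\in[0,1]^6$, let
\[\Theta_j(x,y)=\int_0^x\psi_j(r,y)\,dr+\frac{y_j+y_{j+2}}4.\]
A complete interval $[4s,8s)$ contributes $s/2$ to the integral, regardless of $y$. So $0\le\Theta_j\le5/8$. At most one interval is incomplete, and it contributes a constant plus $\lambda g_j^s(y)$ with $0\le\lambda\le s/2$. The integral is therefore $\frac14$-Lipschitz in each of $y_j$ and $y_{j+2}$. It follows that each $\Theta_j$ is nondecreasing, and that $\sum_j\Theta_j$ increases at a rate of at most one in each variable.

For a pool $z\in\R^{11}_+$, let $\gamma(z)$ admit $\min\{z_t,1\}$ of each input type $t$. Let $q_j$ be the value of $1-\Theta_j$ at these six numbers, and let $\gamma(z)$ admit $\min\{z_j,q_j\}$ of output type $j$. The two properties of $\Theta$ just established show that $\gamma$ satisfies \eqref{eq:regular}.

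\medskip\noindent\emph{Step 2: The objective.}
Let $D=[0,1]^{11}$. Write $p_I$ for the input coordinates of $p$, and set
\[f(p)=2\norm{p_I}-\sum_j\bigl|p_j-(1-\Theta_j(p_I))\bigr|.\]
Let $p\in D$ with $p\le z$, and let $\delta=\norm{\gamma(z)_I-p_I}$. Then $\sum_j|1-\Theta_j(p_I)-q_j|\le\delta$. Also, $p_j\le z_j$ implies that $|p_j-q_j|-|\gamma_j(z)-q_j|=|p_j-\gamma_j(z)|$. Hence
\[f(\gamma(z))-f(p)\ge2\delta-\delta+\sum_j|p_j-\gamma_j(z)|=\norm{\gamma(z)-p}.\]
So $\gamma$ is a regular maximizer, and it suffices to prove the displayed bound in (iii).

\medskip\noindent\emph{Step 3: The pentagon.}
Let $n=4^k$, $N=2^k$, and $s=2^{-k}$. Suppose that a regular rule $C$ satisfies $\norm{n\gamma(\xi(X)/n)-\xi(C(X))}\le K$ for each $X$. For $i\in\{4N,\dots,5N\}$ and $v\in\{0,\dots,N/2-1\}^5$, consider the pool $X(\cdot)$ with input counts $(i,2Nv)$ and $n$ contracts of each output type. Let $R_j(i,v)$ be the number of rejected contracts of output type $j$. Then
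\begin{equation}\label{eq:close}
|R_j(i,v)-n\Theta_j(i/n,2sv)|\le K.
\end{equation}
By regularity, adding a contract to a pool weakly enlarges the rejected set, and by at most one element. So each $R_j$ is nondecreasing, and the nonnegative integers $\delta_j(i,v)=R_j(i+1,v)-R_j(i,v)$ satisfy $\sum_j\delta_j(i,v)\le1$.

Draw $i\in\{4N,\dots,5N-1\}$ and $a\in\{0,\dots,N/4-1\}^5$ uniformly and independently. Let $\varepsilon_j=\delta_j(i,2a+\chi_j)\in\{0,1\}$. At $v=2a+\chi_j$, we have $g_j^s(2sv)=1$, so $n\Theta_j$ rises by $N/2$ as $i$ goes from $4N$ to $5N$. By \eqref{eq:close},
\begin{equation}\label{eq:mean}
\mathbb E[\varepsilon_j]\ge\frac12-\frac{2K}N.
\end{equation}

Call the draw \emph{bad} if
\[R_j(i',2a+\chi_j+\chi_l)\ne R_j(i',2a+\chi_j)\]
for some $j$, some $l\in\{j-1,j+1\}$, and some $i'\in\{i,i+1\}$. Consider one of these 20 events, and condition on everything except $a_l$. The function $\Theta_j$ does not depend on $y_l$. Along the resulting line, $R_j$ is therefore a nondecreasing integer function with values in an interval of length $2K$. The $N/4$ values of $a_l$ correspond to distinct edges of the line, so the event has probability at most $8K/N$. Thus the draw is bad with probability at most $160K/N$.

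If the draw is not bad, then $\varepsilon_j$ and $\varepsilon_{j+1}$ are the values of $\delta_j$ and $\delta_{j+1}$ at the same point $(i,2a+\chi_j+\chi_{j+1})$. Hence $\varepsilon_j+\varepsilon_{j+1}\le1$ for each $j$, which forces $\sum_j\varepsilon_j\le2$. In any case, $\sum_j\varepsilon_j\le5$. Combining this with \eqref{eq:mean} gives
\[\frac52-\frac{10K}N\le2+\frac{480K}N.\]
Therefore, $K\ge N/980\ge\sqrt n/1000$. \qed

\subsection*{Proof of Theorem \ref{thm:surrogate}}
All constants in this proof depend only on $F$. For the finitely many small values of $n$, we can take $f_n=0$ and enlarge $K_0$. So assume that $n$ is large.

\medskip\noindent\emph{Step 1: The conjugate.}
Choose a slightly larger simplex $\Delta'$, with $\Delta$ in its relative interior, on which the Hessian of $F$ is negative definite and $L_{st}\le-\lambda<0$ for all $s\ne t$. Let
\[G(\theta)=\max_{p\in\Delta'}\bigl(F(p)+\theta\cdot p\bigr).\]
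Then $G$ is convex, and $G(\theta+r\one)=G(\theta)+r$ for $r\in\R$. Let $\theta(p)$ be the negative of the gradient of $F$ within the hyperplane. By strict concavity and the inverse function theorem, $\theta(\cdot)$ is a $C^1$ diffeomorphism from the relative interior of $\Delta'$ onto an open subset of $\{\theta:\one\cdot\theta=0\}$. Near $\theta(p)+\R\one$, the function $G$ is $C^2$, and at these points it has gradient $p$ and Hessian $L(p)$.

Write $\osc(\theta)=\max_t\theta_t-\min_t\theta_t$ and $\Gamma_p(\theta)=G(\theta)-\theta\cdot p-F(p)\ge0$. By compactness of $\Delta$, there are $r,a,A>0$ with the following property. For each $p\in\Delta$, on the set $N_p=\{\theta:\osc(\theta-\theta(p))\le r\}$, the cross partials of $G$ are at most $-\lambda$ and
\begin{equation}\label{eq:gap}
a\osc(\theta-\theta(p))^2\le\Gamma_p(\theta)\le A\osc(\theta-\theta(p))^2.
\end{equation}
By convexity, $\Gamma_p\ge ar^2$ outside $N_p$.

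\medskip\noindent\emph{Step 2: Rounding and conjugating back.}
Let $\epsilon=2/(\lambda n)$. For $v\in\Z^m$ and $\xi\in\Xi_n$, define
\[g(v)=\lfloor nG(\epsilon v)/\epsilon\rfloor,\qquad f_n(\xi)=\epsilon\min_{v\in\Z^m}\bigl(g(v)-v\cdot\xi\bigr).\]
Note that $g(v+\one)=g(v)+n$. With $p=\xi/n$,
\[n\Gamma_p(\epsilon v)-\epsilon\le\epsilon\bigl(g(v)-v\cdot\xi\bigr)-nF(p)\le n\Gamma_p(\epsilon v).\]
So the minimum is over integers that are bounded below, and it is attained. Taking $v=\lfloor\theta(p)/\epsilon\rfloor$ and using \eqref{eq:gap}, we get
\[-\epsilon\le f_n(\xi)-nF(p)\le nA\epsilon^2.\]
This is the required bound. It also shows that every minimizer $v$ has $\Gamma_p(\epsilon v)\le(A+\lambda/2)\epsilon^2$. For large $n$, this implies that $\epsilon v\in N_p$ and $\osc(\epsilon v-\theta(p))\le K_1\epsilon$ for a constant $K_1$.

\medskip\noindent\emph{Step 3: M-concavity.}
Fix $\xi\in\Xi_n$ and a minimizer $v$ for it. The map $\theta(\cdot)$ is Lipschitz on $\Delta$. By Step 2, there is an integer constant $K_2$ such that, for each $\xi'\in\Xi_n$ with $\norm{\xi'-\xi}\le4$, all the minimizers for $\xi'$ lie in
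\[\Lambda=\{z\in\Z^m:\osc(z-v)\le K_2\}.\]
This set is closed under $\wedge$, $\vee$, and the addition of $\pm\one$.

We claim that $g$ is submodular on $\Lambda$. If $z,z'\in\Lambda$ are incomparable, then they differ by at most $2K_2$ in each coordinate. Hence each real point $y$ of the box $[z\wedge z',z\vee z']$ has $\osc(y-v)\le5K_2$, and so $\epsilon y\in N_{\xi/n}$ for large $n$. In this box, the mixed differences of $nG(\epsilon\,\cdot)/\epsilon$ are at most $-n\epsilon\lambda=-2$. Taking floors raises them by less than two, which proves the claim.

By Fact \ref{fact:conj}, the function $\xi'\mapsto\epsilon\inf_{z\in\Lambda}(g(z)-z\cdot\xi')$ is M-concave. It agrees with $f_n$ at the points of $\Xi_n$ within distance four of $\xi$. These include all four points in \eqref{eq:exchange} when $\norm{\xi-\xi'}=4$. Since $\xi$ was arbitrary, Fact \ref{fact:local} shows that $f_n$ is M-concave. \qed

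\subsection*{Proof of Theorem \ref{thm:score}}
\noindent\emph{Proof of (i):} On sets of size $n$, let
\[W_\sigma(Y)=f_n(\xi(Y))+\sum_{x\in Y}\sigma(x).\]
We first check the standard fact that $W_\sigma$ is M-concave as a function of indicator vectors. Let $x\in Y\setminus Y'$ have type $s$. If $Y'\setminus Y$ contains a contract of type $s$, then exchanging it with $x$ preserves $W_\sigma(Y)+W_\sigma(Y')$. Otherwise, $\xi_s(Y)>\xi_s(Y')$. In that case, take $t$ from \eqref{eq:exchange} for $f_n$ and exchange $x$ with a type-$t$ contract in $Y'\setminus Y$.

The rule chooses $\min\{|X|,n\}$ contracts, so the law of aggregate demand holds. For the substitutes condition, let $X\subseteq X'$, where we may assume that $|X|>n$. Use the perturbed scores, under which maximizers are unique. Suppose that $x\in X\cap C^\sigma(X')$ and $x\notin C^\sigma(X)$. Exchanging $x$ between $C^\sigma(X')$ and $C^\sigma(X)$ produces a different subset of $X'$ and a different subset of $X$ with at least the same total value. This contradicts uniqueness.

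Since $|W_\sigma-U|\le K_0/n$, we have $U(C^\sigma(X))\ge U(Y)-2K_0/n$. Now let $\xi=\xi(C^\sigma(X))$ and $\xi'=\xi(Y)$. The vector $\xi+\xi'$ has an even number of odd coordinates. So it can be written as $\zeta+\zeta'$, where $\zeta,\zeta'\in\Xi_n$ differ by at most one in each coordinate. Both are at most $\xi(X)$. Let $Z,Z'\subseteq X$ be the highest-scoring sets with these distributions. The sum of the best $k$ scores of a type is concave in $k$. Hence $Z$ and $Z'$ together score at least as much as $C^\sigma(X)$ and $Y$.

The pairs $\zeta,\zeta'$ and $\xi,\xi'$ have the same midpoint, and the Hessian of $F$ is bounded and uniformly negative definite on $\Delta$. Expanding around that midpoint, we find constants $a',A'>0$, depending only on $F$, such that
\[2U(Y)\ge U(Z)+U(Z')\ge U(C^\sigma(X))+U(Y)+\frac{a'\norm{\xi-\xi'}^2-A'}n.\]
Therefore, $\norm{\xi-\xi'}^2\le(2K_0+A')/a'$.

\medskip\noindent\emph{Proof of (ii):} By continuity, we may assume that all coordinates of $p$ are positive. Choose $\theta$ so that $p$ maximizes $F(q)+\theta\cdot q$ on $\Delta$, and give each contract the coordinate of $\theta$ for its type as a score. For small $\delta>0$, let $p'$ be the maximizer when $\theta$ is replaced by $\theta-\delta\chi_s$. Since $L_{ts}(p)=L_{st}(p)>0$, we have $p'_t<p_t$. Moreover, $p'$ is the unique maximizer of $F(q)+\theta\cdot q$ on $\{q\in\Delta:q_s\le p'_s\}$.

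Let $X'$ contain $n$ contracts of each type. Obtain $X$ from it by keeping only $\lfloor np'_s\rfloor$ of those of type $s$. The substitutes condition gives $\xi_t(C(X))\ge\xi_t(C(X'))$. In one of the two pools, the chosen share of type $t$ is therefore at least $(p_t-p'_t)/2$ away from the corresponding divisible optimum. By strong concavity, the chosen class falls short of that optimum by a fixed positive multiple of $n$. Some integer class in the pool comes within $O(1)$ of it, which completes the proof. \qed

\subsection*{Proof of Theorem \ref{thm:frontier}}
For (i), the total score of $Y$ is at least that of $C^\sigma(X)$. Hence $f_n(\xi(Y))\le f_n(\xi(C^\sigma(X)))$, and Theorem \ref{thm:surrogate} gives the bound with $K=2K_0$.

For (ii), let $\sigma_1$ be a merit score so small that it overturns no strict comparison made by $f_n$. Let $Z$ maximize $W_{\sigma_1}$ among the subsets of $X$ of size $n$ that merit dominate $Y$. Then $f_n(\xi(Z))\ge f_n(\xi(Y))$, so $F(Z)\ge F(Y)-2K_0/n^2$. It remains to find a merit score with $C^\sigma(X)=Z$.

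Let $\mathcal B$ be the family of subsets of $X$ of size $n$ that merit dominate $Z$. Its members are the transversals of the sets $\{x\in X:x\succeq z\}$, $z\in Z$, so they are the bases of a matroid. By transitivity, $Z$ maximizes $W_{\sigma_1}$ on $\mathcal B$. Fact \ref{fact:inter} gives $\omega:X\to\R$ such that $Z$ maximizes $W_{\sigma_1+\omega}$ among all subsets of $X$ of size $n$, and $Z$ minimizes the total of $\omega$ on $\mathcal B$. If $x\in X\setminus Z$, $z\in Z$, and $x\succ z$, then replacing $z$ by $x$ gives a member of $\mathcal B$. Hence $\omega(x)\ge\omega(z)$.

For $x\in\calx$, let $\sigma_2(x)=\max\{\omega(z):z\in Z,\ x\succeq z\}$, with $\sigma_2(x)=\min_X\omega$ if the set is empty. Then $\sigma_2$ is weakly increasing in merit, $\sigma_2\ge\omega$ on $Z$, and $\sigma_2\le\omega$ on $X\setminus Z$. So $\sigma_1+\sigma_2$ is a merit score under which $Z$ is optimal. Adding a sufficiently small positive amount to the scores in $Z$ gives a merit score under which $Z$ is the only optimum. \qed

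\subsection*{Proof of Proposition \ref{prop:inter}}
Write $p_t=\pi_t(1+h_t)$. Then $h$ lies in the space of functions with mean zero under $\pi$, which we equip with the inner product of $L^2(\pi)$. Let $E_k$ be conditional expectation given trait $k$. Because $\pi$ is a product, the $E_k$ are projections onto mutually orthogonal subspaces of this space. Moreover, $J(p,\pi)=\langle h,h\rangle$ and $J(p^k,\pi^k)=\langle h,E_kh\rangle$.

Let $\bar\theta=\theta-(\pi\cdot\theta)\one$ and $a_k=\alpha_k/(\alpha_k+\beta)$. The stationary point of $F(p)+\theta\cdot p$ solves $(\beta I+\sum_k\alpha_kE_k)h=\bar\theta$, so
\[h=\beta^{-1}\Bigl(I-\sum_ka_kE_k\Bigr)\bar\theta.\]
Taking $\theta=\chi_s$, we obtain, for $t\ne s$,
\[L_{ts}=\pi_th_t=-\frac{\pi_s\pi_t}\beta\Bigl(1-\sum_ka_k+\sum_{k:\,t_k=s_k}\frac{a_k}{\pi^k(s_k)}\Bigr).\]
The expression in parentheses is smallest when $s$ and $t$ differ in every trait, and then it equals $1-\sum_ka_k$. Both statements follow. \qed

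\end{document}
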